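\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\St}{\mathbb S}
\newcommand{\T}{\mathcal T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\Span}{span}

\title{Up-down chains and the method of moments:\\ a short proof of the scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\'eray and Rivera-Lopez proved that up-down chains obeying a commutation relation converge to an ergodic Feller process with a diagonal semigroup. As an application, they obtained permuton- and graphon-valued diffusions. We give a short proof of these results in their full generality. On observables of a fixed level, each chain acts exactly as an Euler scheme for the exponential of one fixed matrix. The method of moments then produces both the limiting transition function and its stationary measure. No limiting generator, core, boundary theory or semigroup approximation theorem is needed. The convergence does not use the diagonalization either, and so it holds under fewer hypotheses.
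\end{abstract}

\section{Introduction}

Sections~\ref{ss:updown}--\ref{ss:examples} state the three principal theorems of \cite{FRL25}, with the hypotheses labelled as in that paper. The central one is Theorem~\ref{thm:main}, and we prove all three. Section~\ref{ss:lit} compares our argument with earlier ones.

\subsection{Up-down chains}\label{ss:updown}

We work with nonempty state spaces subject to the following condition.
\begin{enumerate}[label=(A\arabic*),start=0,leftmargin=1.5cm]
\item The sets $\St_0,\St_1,\dots$ are finite and pairwise disjoint, and $\St_0=\{\varnothing\}$.
\end{enumerate}
Matrices act on column vectors. An up-step from $\St_n$ is thus a transition operator $U_n\colon C(\St_{n+1})\to C(\St_n)$, and a down-step from $\St_n$ is a transition operator $D_n\colon C(\St_{n-1})\to C(\St_n)$. The \emph{up-down chain} $X_n$ on $\St_n$ has transition operator $T_n=U_nD_{n+1}$. The commutation relation reads as follows.
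\begin{enumerate}[label=(C),leftmargin=1.5cm]
\item For each $n\ge1$, there is $\beta_n\in(0,1)$ with $U_nD_{n+1}=\beta_nD_nU_{n-1}+(1-\beta_n)I$.
\end{enumerate}
Given (C), we fix any $c_0>0$ and put $c_n=c_0/(\beta_1\cdots\beta_n)$ and $A_n=c_n(T_n-I)$.

There is also a \emph{general setting}. In it, $X_n$ is any Markov chain on $\St_n$, with transition operator $T_n$. We are given numbers $c_n$ and operators $D_n$, we again put $A_n=c_n(T_n-I)$, and we require for all $n\ge0$ that
\begin{enumerate}[label=(A\arabic*),leftmargin=1.5cm,itemsep=0pt]
\item $0<c_n<c_{n+1}$,
\item $D_{n+1}\colon C(\St_n)\to C(\St_{n+1})$ is a transition operator,
\item $\range(A_{n+1}+c_n)\subset\range D_{n+1}$,
\item $D_{n+1}$ is injective,
\item $A_{n+1}D_{n+1}=D_{n+1}A_n$.
\end{enumerate}
Here $U_n$ denotes the unique linear operator with $A_{n+1}+c_n=c_nD_{n+1}U_n$. It may fail to be positive.

In both settings, let $\St=\bigcup_n\St_n$ and $c_{-1}=0$. For $j\le k$, put $D_{k,j}=D_k\cdots D_{j+1}$ and $U_{j,k}=U_j\cdots U_{k-1}$. We write $(f)_n$ for the restriction to $\St_n$ of a function $f$ on $\St$. The \emph{density function} $d_s$ of $s\in\St_k$ is given by $(d_s)_n=D_{n,k}\one_s$ for $n\ge k$, and vanishes on lower levels. Following \cite{FRL25}, we set
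\begin{equation}\label{eq:h}
h_s=\sum_{j=0}^k\eta_{j,k}\sum_{r\in\St_j}U_{j,k}(r,s)\,d_r,
\qquad
\eta_{j,k}=\prod_{m=j}^{k-1}\frac{c_m}{c_{m-1}-c_{k-1}},
\qquad s\in\St_k .
\end{equation}

\begin{theorem}\label{thm:discrete}
Assume \textup{(A0)} and either \textup{(C)} or \textup{(A1)--(A5)}. For $k\le n$, let $W_{n,k}=\Span\{(h_s)_n:s\in\St_k\}$.
\begin{enumerate}
\item The operator $A_n$ acts on $W_{n,k}$ as multiplication by $-c_{k-1}$, and $C(\St_n)=\bigoplus_{k=0}^nW_{n,k}$. Moreover, $\dim W_{n,0}=1$ and $\dim W_{n,k}=|\St_k|-|\St_{k-1}|$ for $1\le k\le n$.
\item The chain $X_n$ is ergodic, with stationary distribution $M_n=U_{0,n}(\varnothing,\cdot)$.
\end{enumerate}
\end{theorem}

\subsection{Scaling limits}\label{ss:scaling}

The limiting data are a compact metric space $(E,\rho)$, a map $\iota\colon\St\to E$ and functions $d_s^o\in C(E)$, $s\in\St$, with three properties.
\begin{enumerate}[label=(L\arabic*),leftmargin=1.5cm,itemsep=0pt]
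\item Each $x\in E$ is the limit of a sequence $\iota(u_n)$ with $u_n\in\St_n$.
\item The functions $d_s^o$ span a dense subspace of $C(E)$.
\item For each $s\in\St$, we have $\max_{u\in\St_n}|d_s(u)-d_s^o(\iota(u))|\to0$ as $n\to\infty$.
\end{enumerate}
Let $h_s^o$ be given by \eqref{eq:h} with $d_r^o$ in place of $d_r$.

\begin{theorem}\label{thm:main}
Assume \textup{(A0)}, either \textup{(C)} or \textup{(A1)--(A5)}, and \textup{(L1)--(L3)}. Suppose that $c_n\to\infty$ and that the law of $\iota(X_n(0))$ converges weakly to $\mu$. Let $(a_n)$ be any positive sequence with $a_n/c_n\to1$.
\begin{enumerate}
\item There is a Feller process $F$ in $E$ with initial law $\mu$ such that
\[
\big(\iota(X_n(\floor{a_nt}))\big)_{t\ge0}\Longrightarrow (F(t))_{t\ge0}\qquad\text{in }D([0,\infty),E).
\]
\item Its semigroup satisfies $\T(t)h_s^o=e^{-tc_{k-1}}h_s^o$ for all $k\ge 0$, $s\in\St_k$ and $t\ge0$.
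\item The process $F$ is ergodic, and its stationary measure $M$ is the weak limit of the push-forwards $\iota_*M_n$.
\end{enumerate}
In the general setting, item 1 remains true without \textup{(A1)}, \textup{(A3)} and \textup{(A4)}, provided that the $c_n$ are positive.
\end{theorem}

The proof rests on an immediate consequence of (A5):
\begin{equation}\label{eq:euler}
T_n^{\,m}D_{n,k}=D_{n,k}\Big(I+\frac{A_k}{c_n}\Big)^{m},\qquad k\le n,\quad m\ge0.
\end{equation}
The matrix $A_k$ does not depend on $n$, so the power on the right tends to $e^{tA_k}$ when $m/c_n\to t$. Hence all expected densities of the chain converge. On a compact space, this forces the law of the chain to converge to a probability measure. The limiting operator $\T(t)$ is integration against that measure. It is therefore automatically well defined, positive and contractive on all of $C(E)$.

\subsection{Permuton- and graphon-valued diffusions}\label{ss:examples}

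Fix $p\in[0,1]$. An \emph{object} of size $n$ is either a permutation, seen as a diagram of $n$ points, or an unlabelled simple graph, whose $n$ vertices we also call points. A down-step deletes a uniform point. An up-step replaces a uniform point by two \emph{twins}. In a permutation, the twins are adjacent in position and in value, and they are in increasing order with probability $p$. In a graph, they inherit the neighbours of the chosen vertex and are joined with probability $1-p$. (This is the convention of \cite{FRL23} and \cite[Section~7]{FRL25}. The opposite one exchanges $p$ and $1-p$.)

\begin{theorem}\label{thm:examples}
Let $X_n$ be the up-down chain on permutations (resp.\ graphs) of size $n$, and let $\iota$ be the usual map to the space $E$ of permutons (resp.\ graphons). If the law of $\iota(X_n(0))$ converges to $\mu$, then $(\iota(X_n(\floor{n^2t})))_{t\ge0}$ converges in distribution in $D([0,\infty),E)$ to a Feller process with initial law $\mu$ and continuous paths. This process is ergodic. Its stationary measure is the law of the recursive separable permuton (resp.\ recursive cographon) of parameter $p$.
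\end{theorem}

The separation distances computed in \cite{FRL25} are a distinct topic, which we do not treat.

\subsection{Related literature}\label{ss:lit}

\textbf{The original proof.}
In \cite[Sections 3 and 4]{FRL25}, the convergence is derived from the eigenfunctions. The authors prove multi-step commutation relations, invert the expansion \eqref{eq:h} by Lagrange interpolation, and estimate powers of the eigenvalues. They then define the limiting operators on the span of the $h_s^o$, prove contractivity and positivity separately, and extend the operators by continuity. Finally, they identify a core and apply two convergence theorems from \cite{EK}. A second extension argument yields the stationary measure.

These steps are replaced here by \eqref{eq:euler} and Lemma~\ref{lem:moments}. We take from \cite{FRL25} the framework, the formula \eqref{eq:h}, the deduction of (A5) from (C), the triangular action behind \eqref{eq:death}, and the observation that duplication and deletion commute. All facts that we use from that paper are proved below.

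\medskip\noindent
\textbf{Intertwined processes.}
The closest alternative is the method of intertwiners of Borodin and Olshanski \cite{BO12}. It builds a semigroup on the boundary of a projective system. Convergence of the continuous-time processes to the boundary process, under conditions like (L3), is established in \cite{BO13,Ols15,AM24}, and \cite{AM24} also transfers ergodicity. The relation \eqref{eq:intertwine} and the use of the ranges of the operators $K_k$ as test functions come from these works. To reach Theorem~\ref{thm:main} along that route, one must identify $E$ with the boundary, pass from continuous to discrete time, and invoke a convergence theorem for Feller semigroups. In our proof, Lemma~\ref{lem:moments} makes the first task unnecessary, the identity \eqref{eq:euler} settles the second, and a short tightness argument replaces the third.

\medskip\noindent
\textbf{Up-down chains and moments.}
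Spectra were obtained from commutation relations by Fulman \cite{Ful09} and Petrov \cite{Pet13}. The idea of viewing $T_n$ as an operator on fixed finite-dimensional spaces appears in \cite[Section~1]{BO09}, where the limit is constructed from its generator. Defining a transition function by its moments is a familiar device in population genetics; see for example \cite{Eva97}. Equation \eqref{eq:death} is a form of the duality with a pure death process, for which see \cite{GRSZ}. Gambelin \cite{Gam25} independently proved scaling limits under (C), and showed that a suitable limiting space always exists. We know that preprint only through its description in \cite{FRL25}, and so we cannot compare proofs with it.

\subsection{Outline and notation}

Section~\ref{s:background} lists the general tools. Sections~\ref{s:discrete}, \ref{s:limit} and~\ref{s:examples} prove Theorems~\ref{thm:discrete}, \ref{thm:main} and~\ref{thm:examples}, in this order. All norms of functions are supremum norms, and $\nu(f)$ is the integral of $f$ against $\nu$. A process is \emph{ergodic} if it has a unique stationary distribution and converges to it from every initial state.

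\section{Background}\label{s:background}

A \emph{transition operator} is a positive linear operator that maps $1$ to $1$. Such an operator is a contraction. A \emph{Feller semigroup} is a semigroup of transition operators $\T(t)$ on $C(E)$ such that $\T(0)=I$ and $t\mapsto\T(t)f$ is norm continuous for each $f$. A \emph{Feller process} is a Markov process with such a semigroup and with paths in $D([0,\infty),E)$.

We use three standard facts about random elements $Y_n,Y$ of $D([0,\infty),E)$, where $E$ is a compact metric space.
\begin{enumerate}[label=(D\arabic*),leftmargin=1.5cm]
\item \emph{Aldous' criterion} (\cite{Ald78}; \cite[Theorems 16.10 and 16.11]{Kal}). Suppose that $\Ex\,\rho(Y_n(\tau_n),Y_n(\tau_n+\delta_n))\to0$ for all positive constants $\delta_n\to0$ and all uniformly bounded stopping times $\tau_n$ of $Y_n$. Then the laws of the $Y_n$ form a relatively compact family.
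\item If $Y_n\Rightarrow Y$, then the finite-dimensional distributions converge at all times outside a countable set. The law of $Y$ is determined by its finite-dimensional distributions \cite[Chapter~3, Section~7]{EK}.
\item If $Y_n\Rightarrow Y$ and the jumps of $Y_n$ are bounded by constants tending to $0$, then $Y$ is almost surely continuous \cite[Chapter~3, Theorem~10.2]{EK}.
\end{enumerate}

\section{The discrete chains}\label{s:discrete}

\subsection{Two relations}

In both settings, we have
\begin{align}
A_n&=c_{n-1}(D_nU_{n-1}-I),&&n\ge1,\label{eq:DU}\\
A_nD_{n,k}&=D_{n,k}A_k,&&n\ge k.\label{eq:AD}
\end{align}
In the general setting, the first line defines $U_{n-1}$ and the second is (A5) iterated. For up-down chains, \eqref{eq:DU} is obtained by subtracting $I$ from both sides of (C) and multiplying by $c_n$. It gives
\[
A_nD_n=c_{n-1}D_n(U_{n-1}D_n-I)=D_nA_{n-1},
\]
and \eqref{eq:AD} follows. Since $T_n=I+A_n/c_n$, the relation \eqref{eq:AD} implies \eqref{eq:euler}.

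\subsection{The diagonal description}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}, item 1]
Fix $s\in\St_k$ and $n\ge k$. Put $w_j=D_{n,j}U_{j,k}\one_s$ for $0\le j\le k$, and $w_{-1}=0$. Then $(h_s)_n=\sum_{j=0}^k\eta_{j,k}w_j$. By \eqref{eq:AD} and \eqref{eq:DU}, and because $A_0=0$,
\begin{equation}\label{eq:death}
A_nw_j=D_{n,j}A_jU_{j,k}\one_s=c_{j-1}(w_{j-1}-w_j),\qquad 0\le j\le k.
\end{equation}
Therefore
\[
(A_n+c_{k-1})(h_s)_n=\sum_{j=0}^{k-1}\big[c_j\,\eta_{j+1,k}-(c_{j-1}-c_{k-1})\,\eta_{j,k}\big]w_j=0,
\]
as each bracket vanishes by the definition of $\eta$.

The spaces $V_k=\range D_{n,k}$ increase from $V_{-1}=\{0\}$ to $V_n=C(\St_n)$. Since $(h_s)_n-D_{n,k}\one_s\in V_{k-1}$, we have $V_k=V_{k-1}+W_{n,k}$. The numbers $c_{k-1}$ are distinct, so $V_k=W_{n,0}\oplus\dots\oplus W_{n,k}$.

The dimension formula follows once $\dim V_k=|\St_k|$, that is, once the down operators are known to be injective. In the general setting this is (A4). Under (C), we have just seen that the eigenvalues of $U_nD_{n+1}=T_n$ are among the positive numbers $1-c_{k-1}/c_n$, $k\le n$. Hence $D_{n+1}$ is injective.
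\end{proof}

\subsection{Large time behavior}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}, item 2]
The space $W_{n,0}$ consists of the constants. For $g\in C(\St_n)$, \emph{define} $M_n(g)$ to be the component of $g$ in $W_{n,0}$. For $k\ge1$, the operator $T_n$ acts on $W_{n,k}$ by a scalar in $(0,1)$, and $A_n$ acts by a negative scalar. Hence
\begin{equation}\label{eq:erg}
\lim_{m\to\infty}T_n^mg=\lim_{t\to\infty}e^{tA_n}g=M_n(g).
\end{equation}
So $M_n$ is a probability measure and the limit law of $X_n$ from any initial state. It satisfies $M_nA_n=0$, and it is the only stationary distribution. By \eqref{eq:AD}, we have $e^{tA_n}D_{n,k}=D_{n,k}e^{tA_k}$. Letting $t\to\infty$ gives
\begin{equation}\label{eq:coherent}
M_nD_{n,k}=M_k.
\end{equation}
Now multiply \eqref{eq:DU} on the left by $M_n$. This yields $M_n=M_{n-1}U_{n-1}$, and so $M_n=U_{0,n}(\varnothing,\cdot)$.
\end{proof}

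\section{The scaling limit}\label{s:limit}

Sections~\ref{ss:moments}--\ref{ss:paths} use only the finiteness of the $\St_n$, (A2), (L1)--(L3), the identity \eqref{eq:euler} and the hypothesis $c_n\to\infty$. They therefore also prove the last sentence of Theorem~\ref{thm:main}.

\subsection{The limiting space and the method of moments}\label{ss:moments}

For $f\in C(E)$, let $\pi_nf=f\circ\iota|_{\St_n}$. Given $f_n\in C(\St_n)$, we write $f_n\to f$ when $\|f_n-\pi_nf\|\to0$. In that case, $f_n(u_n)\to f(x)$ whenever $u_n\in\St_n$ and $\iota(u_n)\to x$. By (L1), such limits are unique.

For $g\in C(\St_k)$, let $K_kg=\sum_{s\in\St_k}g(s)\,d_s^o$. Assumption (L3) says that
\begin{equation}\label{eq:L3}
D_{n,k}\,g\to K_kg\qquad\text{as }n\to\infty.
\end{equation}
Uniqueness of limits gives $K_k1=1$ and $K_kD_{k,j}=K_j$. The ranges of the $K_k$ thus increase with $k$. By (L2), the functions of the form $K_kg$ are dense in $C(E)$.

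\begin{lemma}\label{lem:moments}
Let $\nu_n$ be probability measures on $\St_n$. Suppose that $\nu_n(D_{n,k}\,g)$ has a limit $\ell_k(g)$ for every $k$ and every $g\in C(\St_k)$. Then $\iota_*\nu_n$ converges weakly to a probability measure $\nu$ on $E$, which is characterized by $\nu(K_kg)=\ell_k(g)$.
\end{lemma}

\begin{proof}
By \eqref{eq:L3}, we have $(\iota_*\nu_n)(K_kg)\to\ell_k(g)$. So every weak limit point $\nu$ satisfies $\nu(K_kg)=\ell_k(g)$. By density, at most one probability measure does so. Since $E$ is compact, the sequence converges.
\end{proof}

\subsection{The limiting semigroup}

\begin{prop}\label{prop:semigroup}
There is a Feller semigroup on $C(E)$ such that
\begin{equation}\label{eq:intertwine}
\T(t)K_k=K_ke^{tA_k},\qquad k\ge0,\quad t\ge0.
\end{equation}
For any nonnegative integers $m_n$ with $m_n/c_n\to t\in[0,\infty)$, it satisfies
\begin{equation}\label{eq:conv}
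f_n\to f\qquad\text{implies}\qquad T_n^{m_n}f_n\to\T(t)f .
\end{equation}
\end{prop}

\begin{proof}
Suppose that $m_n/c_n\to t$. For the fixed matrix $A_k$, we have $(I+A_k/c_n)^{m_n}\to e^{tA_k}$. Since $D_{n,k}$ is a contraction, \eqref{eq:euler} and \eqref{eq:L3} give
\begin{equation}\label{eq:key}
T_n^{m_n}D_{n,k}\,g\to K_ke^{tA_k}g,\qquad g\in C(\St_k).
\end{equation}

Fix $t\ge0$ and $x\in E$, and choose $u_n\in\St_n$ with $\iota(u_n)\to x$. Let $\nu_n$ be the law of $X_n(\floor{c_nt})$ started from $u_n$. By \eqref{eq:key}, $\nu_n(D_{n,k}\,g)\to(K_ke^{tA_k}g)(x)$. Lemma~\ref{lem:moments} provides a probability measure $P_{t,x}$ on $E$ with $P_{t,x}(K_kg)=(K_ke^{tA_k}g)(x)$. We define
\[
(\T(t)f)(x)=P_{t,x}(f),\qquad f\in C(E).
\]
This is a transition operator from $C(E)$ to the bounded functions on $E$, and it satisfies \eqref{eq:intertwine}.

For $f=K_kg$, the relation \eqref{eq:intertwine} shows that $\T(t)f$ is continuous on $E$, that it depends continuously on $t$, that $\T(0)f=f$, and that $\T(t+t')f=\T(t)\T(t')f$. These properties extend to all $f\in C(E)$ by density, because the $\T(t)$ are contractions. So $\T$ is a Feller semigroup.

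Finally, let $f_n\to f$ and $g\in C(\St_k)$. Then
\[
\|T_n^{m_n}f_n-\pi_n\T(t)f\|\le\|f_n-D_{n,k}\,g\|+\|T_n^{m_n}D_{n,k}\,g-\pi_n\T(t)K_kg\|+\|K_kg-f\|.
\]
By \eqref{eq:L3} and \eqref{eq:key}, the upper limit of the right-hand side is at most $2\|f-K_kg\|$. This can be made arbitrarily small.
\end{proof}

\subsection{The limiting process}\label{ss:paths}

Item 1 of Theorem~\ref{thm:main} now follows at once from \eqref{eq:conv} and \cite[Chapter~4, Theorem~2.12]{EK}, which is also the last step in \cite{FRL25}. We give the routine direct argument instead, so that no semigroup theory enters through a citation.

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 1]
Let $Y_n(t)=\iota(X_n(\floor{a_nt}))$, and take $\tau_n$ and $\delta_n$ as in (D1). The integer $\floor{a_n\tau_n}$ is a stopping time of $X_n$. The number of steps taken during $(\tau_n,\tau_n+\delta_n]$ is known at that time and is at most $a_n\delta_n+1$. By the strong Markov property,
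\[
\Ex\,\rho\big(Y_n(\tau_n),Y_n(\tau_n+\delta_n)\big)\le\varepsilon_n:=\max_{u\in\St_n,\ m\le a_n\delta_n+1}\Ex_u\,\rho\big(\iota(u),\iota(X_n(m))\big).
\]
Let $(u_n,m_n)$ attain the maximum, and note that $m_n/c_n\to0$. Along any subsequence on which $\iota(u_n)$ converges, say to $x$, we apply \eqref{eq:conv} with $t=0$ and $f=\rho(x,\cdot)$:
\[
\varepsilon_n\le f(\iota(u_n))+(T_n^{m_n}\pi_nf)(u_n)\longrightarrow2f(x)=0.
\]
As $E$ is compact, $\varepsilon_n\to0$. By (D1), the laws of the $Y_n$ are relatively compact.

Now let $0=t_0\le t_1\le\dots\le t_q$ and $f_1,\dots,f_q\in C(E)$. We have $(\floor{a_nt_i}-\floor{a_nt_{i-1}})/c_n\to t_i-t_{i-1}$, and the convergence $f_n\to f$ is stable under products. The Markov property and $q$ applications of \eqref{eq:conv} therefore give
\[
\Ex\prod_{i=1}^qf_i(Y_n(t_i))\longrightarrow
\mu\Big(\T(t_1)\big(f_1\cdot\T(t_2-t_1)\big(f_2\cdots\T(t_q-t_{q-1})f_q\big)\big)\Big).
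\]
If $F$ is a subsequential limit of $Y_n$, then by (D2) the right-hand side equals $\Ex\prod_if_i(F(t_i))$ for times outside a countable set. By right-continuity, equality holds for all times. Thus $F$ is a Markov process with initial law $\mu$ and semigroup $\T$. This determines its law, and so $Y_n\Rightarrow F$.
\end{proof}

\subsection{Eigenfunctions and large time behavior}

\begin{proof}[Proof of Theorem~\ref{thm:main}, items 2 and 3]
For $s\in\St_k$, the relation $K_j=K_kD_{k,j}$ gives
\[
h_s^o=\sum_{j=0}^k\eta_{j,k}K_jU_{j,k}\one_s=K_k(h_s)_k.
\]
Item 2 follows from \eqref{eq:intertwine}, since $A_k(h_s)_k=-c_{k-1}(h_s)_k$.

By \eqref{eq:coherent} and Lemma~\ref{lem:moments}, the measures $\iota_*M_n$ converge to a probability measure $M$ with $M(K_kg)=M_k(g)$. By \eqref{eq:intertwine}, \eqref{eq:erg} and $K_k1=1$, we have, uniformly on $E$,
\[
\T(t)K_kg=K_ke^{tA_k}g\xrightarrow[t\to\infty]{}M_k(g)=M(K_kg).
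\]
By density, $\T(t)f\to M(f)$ uniformly for every $f\in C(E)$. Hence the law of $F(t)$ tends to $M$ for every initial law, and no other measure can be stationary. Finally, $M$ is stationary because $M(\T(t')f)=\lim_{t\to\infty}\T(t+t')f=M(f)$.
\end{proof}

\section{The permutation and graph examples}\label{s:examples}

In this section, levels are indexed by size. The object of size $1$ plays the role of $\varnothing$, so all indices are shifted by one.

\subsection{Background}

The map $\iota$ sends a permutation $\sigma$ of size $n$ to the permuton that spreads mass $1/n$ uniformly on each square $[\frac{i-1}n,\frac in]\times[\frac{\sigma(i)-1}n,\frac{\sigma(i)}n]$. It sends a graph to its adjacency matrix, seen as a step function on $[0,1]^2$.

The \emph{sample} of size $k$ from a permuton $x$ is the pattern formed by $k$ independent points of law $x$. For a graphon $x$, one takes independent uniform variables $\xi_1,\dots,\xi_k$ and joins each pair $i,j$ independently with probability $x(\xi_i,\xi_j)$. For $s$ of size $k$, let $d_s^o(x)$ be the probability that this sample is $s$.

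We use the following basic facts; see \cite{HKMRS} and \cite[Chapters 9--11]{Lov}. The space $E$ is a compact metric space. We have $x_n\to x$ in $E$ if and only if $d_s^o(x_n)\to d_s^o(x)$ for all $s$. If $u_n$ is a sample of size $n$ from $x$, then $\iota(u_n)\to x$ in probability.

The \emph{recursive separable permuton} and the \emph{recursive cographon} are defined in \cite[Sections 1.2 and 1.4]{FRL23} as the almost sure limits in $E$ of the objects obtained by repeated up-steps from the object of size~$1$. For $p\in\{0,1\}$, this sequence is deterministic and its convergence is clear.

\subsection{The limiting diffusion}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
\emph{The commutation relation.} Consider an up-down step from an object of size $n\ge2$. With probability $\frac2{n+1}$, a twin is deleted and the object is restored. Otherwise, the duplicated point and the deleted point form a uniform ordered pair of distinct points of the original object. The same is true in a down-up step, and the two operations commute. So (C) holds with $\beta_n=\frac{n-1}{n+1}$. We may take $c_n=n(n+1)$ and $a_n=n^2$.

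\emph{The limiting space.} Assumption (L1) follows from the convergence of samples. For (L2), let $r$ and $s$ have sizes $j$ and $k$. Split a sample of size $j+k$ uniformly at random into parts of sizes $j$ and $k$. The two parts induce independent samples. Conditioning on the whole sample therefore writes $d_r^od_s^o$ as a linear combination of the $d_u^o$ with $u$ of size $j+k$. The span of the $d_s^o$ is thus an algebra. It contains $1$ and separates points, so it is dense by the Stone--Weierstrass theorem.

For (L3), let $u$ have size $n\ge k$. Then $d_s(u)$ is the probability that $k$ points of $u$, drawn without replacement, induce $s$. Sampling from $\iota(u)$ draws points of $u$ with replacement, and returns the induced object if no point is repeated. Hence
\begin{equation}\label{eq:birthday}
|d_s(u)-d_s^o(\iota(u))|\le\frac1n\binom k2 .
\end{equation}
Theorem~\ref{thm:main} now gives the convergence to an ergodic Feller process $F$.

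\emph{Continuity.} Two consecutive states of $X_n$ are both obtained by deleting a point from one object of size $n+1$. A uniform $k$-subset of that object contains a given point with probability $k/(n+1)$. So one step changes $d_s$ by at most $2k/(n+1)$. By \eqref{eq:birthday}, the jumps of $d_s^o(\iota(X_n))$ are uniformly $O(1/n)$. By (D3), $d_s^o(F)$ is almost surely continuous. The countably many functions $d_s^o$ determine the topology of $E$, so $F$ is almost surely continuous.

\emph{The stationary measure.} By Theorem~\ref{thm:discrete}, $M_n$ is the law of the object obtained after $n-1$ up-steps from size $1$. Hence $M=\lim_n\iota_*M_n$ is the law of the recursive separable permuton or of the recursive cographon.
\end{proof}

\end{document}
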